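\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\N}{\mathrm{N}}
\newcommand{\OO}{\mathfrak{O}_k}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cub}[2]{\left(\frac{#1}{#2}\right)_3}

\begin{document}

\title{Value-distribution of cubic Hecke $L$-functions via theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{value-distribution, cubic characters, theta series, random Euler products}
\subjclass[2020]{11R42, 11M41}

\begin{abstract}
Let $k=\mathbb{Q}(\sqrt{-3})$, and let $c\neq1$ run over the square free integers of $k$ that are congruent to $1$ modulo $9$. Akbary and Hamieh proved that, at any fixed $\sigma>1/2$, the logarithm and the logarithmic derivative of $\zeta_{k(c^{1/3})}/\zeta_k$ have limiting distributions with smooth densities and explicit characteristic functions. We give a short proof of their theorem. It needs no zero density estimate, no cubic large sieve, and no contour integration. The main estimate comes from applying Poisson summation to a Gaussian, once in each variable of the cubic residue symbol.
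\end{abstract}

\maketitle

\section{INTRODUCTION}

Limit laws for the values of an $L$-function at a fixed point, as the character varies, were first found for real characters. Chowla and Erd\H{o}s \cite{CE} treated the real points $\sigma>3/4$, and Elliott \cite{E} worked in the half-plane $\Re(s)>1/2$. Ihara and Matsumoto \cite{IM} later developed a method for logarithms and logarithmic derivatives which begins by computing the characteristic function. Mourtada and Murty \cite{MM} applied it to real characters under the Generalized Riemann Hypothesis. Akbary and Hamieh \cite{AH} then obtained an unconditional theorem for cubic characters, which is the subject of this paper. For subsequent work, see \cite{AH2}, \cite{GZ}, and \cite{HU}.

Write $k=\mathbb{Q}(\sqrt{-3})$, $\zeta_3=e^{2\pi i/3}$, $\OO=\mathbb{Z}[\zeta_3]$, and $\fl=\langle1-\zeta_3\rangle$. Let $\mathcal{C}$ be the set of square free $c\in\OO$ with $c\neq1$ and $c\equiv1\pmod 9$. Let $\mathcal{C}(Y)$ consist of its elements of norm at most $Y$, and put $\mathcal{N}(Y)=\#\mathcal{C}(Y)$. For $c\in\mathcal{C}$ the cubic residue symbol $\chi_c=\cub{\cdot}{c}$ is a Hecke character, and
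\[
L_c(s):=\frac{\zeta_{k(c^{1/3})}(s)}{\zeta_k(s)}=L(s,\chi_c)L(s,\overline{\chi}_c).
\]
Whenever $L(s,\chi)\neq0$, put
\[
\mathcal{R}(s,\chi)=\begin{cases}2\log|L(s,\chi)|&\text{(Case 1),}\\ 2\Re\left(L'(s,\chi)/L(s,\chi)\right)&\text{(Case 2).}\end{cases}
\]
For real $\sigma$, the number $\mathcal{R}(\sigma,\chi_c)$ is $\log L_c(\sigma)$ in (Case 1) and $(L_c'/L_c)(\sigma)$ in (Case 2). Thus the following statement is \cite[Theorem 1.4]{AH} when $s$ is real. For complex $s$, which costs us nothing extra, it contains \cite[Theorem 1.7]{AH}.

\begin{thm}[\bf Akbary--Hamieh]\label{main}
Fix $s\in\mathbb{C}$ with $\sigma=\Re(s)>1/2$. There is a smooth probability density $M_s$ such that, for every real $z$,
\[
\lim_{Y\to\infty}\frac{\#\{c\in\mathcal{C}(Y):\ \mathcal{R}(s,\chi_c)\leq z\}}{\mathcal{N}(Y)}=F_s(z):=\int_{-\infty}^zM_s(t)\,dt.
\]
The function $F_s$ is the infinite convolution, over the prime ideals $\fp$ of $\OO$, of
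\[
F_{s,\fp}=\begin{cases}\dfrac{1}{\N(\fp)+1}\,\delta_0+\dfrac{\N(\fp)}{3(\N(\fp)+1)}\displaystyle\sum_{j=0}^2\delta_{-a_{\fp,j}}&\text{if }\fp\neq\fl,\\ \delta_{-a_{\fl,0}}&\text{if }\fp=\fl,\end{cases}
\]
where $\delta_a$ is the distribution function of the unit mass at $a$, and
\[
a_{\fp,j}=\begin{cases}2\log\left|1-\zeta_3^j\N(\fp)^{-s}\right|&\text{in (Case 1),}\\[2pt] 2\Re\left(\dfrac{\zeta_3^j\log\N(\fp)}{\N(\fp)^s-\zeta_3^j}\right)&\text{in (Case 2).}\end{cases}
\]
Its characteristic function is
\begin{equation}\label{product}
\varphi_s(y)=e^{-iya_{\fl,0}}\prod_{\fp\neq\fl}\Bigg(\frac{1}{\N(\fp)+1}+\frac{\N(\fp)}{3(\N(\fp)+1)}\sum_{j=0}^2e^{-iya_{\fp,j}}\Bigg),
\end{equation}
and $M_s(t)=\frac1{2\pi}\int_{\mathbb{R}}e^{-ity}\varphi_s(y)\,dy$.
\end{thm}

\begin{remarks}
(a) We shall see that $L(s,\chi_c)=0$ for only $o(\mathcal{N}(Y))$ elements of $\mathcal{C}(Y)$. It therefore does not matter whether these elements are counted.

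(b) The arXiv version of \cite{AH} prints the factor at $\fl$ as $\delta_{a_{\fl,0}}$. The sign above is the one that agrees with the characteristic function given there, and with \cite[Theorem 1.3]{AH2}.

(c) The applications in \cite{AH} to the Brauer--Siegel formula and to Euler--Kronecker constants come from the case $s=1$.
\end{remarks}

We turn to the method. The proofs in \cite{AH} and \cite{AH2} average a Dirichlet series for $\exp(iy\mathcal{R}(s,\chi_c))$. Zeros of $L$ obstruct the continuation of that series, and the argument relies on the zero density theorem of \cite{BGL} as well as the cubic large sieve of \cite{HB}. We instead find the limit law of the pair $(L,L')$, and take the logarithm or the quotient afterwards. The only function that has to be free of zeros is then a random Euler product.

Let $\Omega$ be the set of completely multiplicative functions $\chi$ from the non-zero ideals of $\OO$ to $\{0,1,\zeta_3,\zeta_3^2\}$. Through the values $\chi(\fp)$ it is a countable product of finite sets, hence a compact metrizable space. Let $X$ be the random element of $\Omega$ whose values $X(\fp)$ are independent, with $X(\fl)=1$ and
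\[
\PP(X(\fp)=0)=\frac1{\N(\fp)+1},\qquad\PP(X(\fp)=\zeta_3^j)=\frac{\N(\fp)}{3(\N(\fp)+1)}\qquad(\fp\neq\fl,\ j=0,1,2).
\]
Put $\xi_\fp=0$ if $X(\fp)=0$, and $\xi_\fp=-a_{\fp,j}$ if $X(\fp)=\zeta_3^j$. The $\xi_\fp$ are independent and have distribution functions $F_{s,\fp}$. For $\chi\in\Omega$ and $t>0$, define
\[
\theta(t,\chi)=\sum_\fa\chi(\fa)e^{-\N(\fa)/t},\qquad I_\alpha(\chi)=\int_0^\infty|\theta(t,\chi)|\,t^{-\alpha}\frac{dt}t.
\]
When $I_\alpha(\chi)$ is finite, $L(u,\chi)=\sum_\fa\chi(\fa)\N(\fa)^{-u}$ continues holomorphically to $\Re(u)>\alpha$; see \eqref{mellin}. The probabilistic part of the proof is the following criterion.

\begin{lem}\label{criterion}
Let $1/2<\alpha<\min(\sigma,1)$. Suppose that random elements $X_Y$ of $\Omega$ converge in law to $X$ as $Y\to\infty$, and that $\EE\,I_\alpha(X_Y)\leq B$ for a constant $B$. Then $\sum_\fp\xi_\fp$ converges almost surely, $\PP(L(s,X_Y)=0)\to0$, and $\mathcal{R}(s,X_Y)$ converges in law to $\sum_\fp\xi_\fp$.
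\end{lem}

For our family the first hypothesis is a count of residue classes (Lemma \ref{local}). The next two propositions supply the second hypothesis and the smoothness of the density.

\begin{prop}\label{mean}
For $\alpha>1/2$ and $Y\geq1$, we have $\sum_{c\in\mathcal{C}(Y)}I_\alpha(\chi_c)\ll_\alpha Y$.
\end{prop}

\begin{prop}\label{decay}
There is $C=C(s)>0$ such that $|\varphi_s(y)|\leq\exp\left(-C|y|^{1/\sigma}/\log|y|\right)$ for all large $|y|$.
\end{prop}

The idea behind Lemma \ref{criterion} is due to Bagchi \cite{Ba}. Our proof is modelled on that of Kowalski \cite{K}, who points out that local equidistribution and a first moment bound on vertical lines are the essential inputs for such limit theorems. Closely related are the universality theorems of Mishou and Nagoshi \cite{MN} for real characters, and of Mishou for cubic characters over $k$ (as reported in \cite[Section 12]{Ma}).

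The simplification offered here is to replace moments of $L$-functions by the single integral $I_\alpha$. This removes the contour shifts from the probabilistic argument, and it makes the arithmetic input elementary. The symmetry of $\theta$ confines the integral to $t\leq\sqrt Y$, and in that range the characters that arise are summed over essentially complete periods. The devices involved are classical: the transformation law of $\theta$ is Hecke's, mean square bounds of this kind for real characters appear in \cite{J} and \cite{Ar}, and lengthening a sum by positivity is familiar from the large sieve. Proposition \ref{decay} is known \cite{AH2}. We prove it by the usual variance argument, in the tradition of \cite{JW}.

Section 2 proves Lemma \ref{criterion} and deduces Theorem \ref{main}. Section 3 collects what we need about cubic characters. The two propositions are proved in Sections 4 and 5.

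\medskip\noindent{\bf Notation.} The letters $\fa,\fb$ stand for non-zero ideals of $\OO$, and $\fp$ for a prime ideal. We write $\N$ for the norm and $\nu_\fp(\fa)$ for the exponent of $\fp$ in $\fa$. Sums and products over $\fp$ are taken in order of non-decreasing norm. We often use $e^{-v}\ll_Av^{-A}$, valid for $v,A>0$, and its consequence
\begin{equation}\label{trivial}
|\theta(t,\chi)|\leq\sum_\fa e^{-\N(\fa)/t}\ll_At^A\qquad(t>0,\ A>1).
\end{equation}

\section{CONVERGENCE IN LAW AND PROOF OF THEOREM \ref{main}}

We use three textbook facts.
\begin{itemize}
\item[(P1)] Convergence in law $W_Y\to W$ can be tested on bounded Lipschitz functions. It implies $\limsup\PP(W_Y\in D)\leq\PP(W\in D)$ for closed sets $D$ \cite[Theorem 2.1 and its proof]{B1}.
\item[(P2)] If $W_Y\to W$ in law, and the measurable map $\Phi$ is almost surely continuous at $W$, then $\Phi(W_Y)\to\Phi(W)$ in law \cite[Theorem 2.7]{B1}.
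\item[(P3)] A series of independent random variables with mean zero and summable variances converges almost surely \cite[Theorem 22.6]{B2}.
\end{itemize}

Termwise integration gives, for $\chi\in\Omega$ and $\Re(u)>1$,
\begin{equation}\label{mellin}
L(u,\chi)=\frac1{\Gamma(u)}\int_0^\infty\theta(t,\chi)\,t^{-u}\frac{dt}t.
\end{equation}
If $I_\alpha(\chi)<\infty$, the integral converges absolutely and locally uniformly in $\Re(u)>\alpha$, the range $t\leq1$ being covered by \eqref{trivial}. It then gives the holomorphic continuation of $L(u,\chi)$.

\begin{proof}[Proof of Lemma \ref{criterion}]
\emph{Step 1: the pair $(L,L')$.} For each $t$, the series $\theta(t,\chi)$ converges uniformly on $\Omega$ and so is continuous in $\chi$. By \eqref{trivial} and dominated convergence, $\int_0^T|\theta(t,\chi)|t^{-\alpha}\,dt/t$ is continuous on $\Omega$ for each finite $T$. Its expectation at $X$ is therefore at most $B$. Letting $T\to\infty$ gives $\EE\,I_\alpha(X)\leq B$. In particular $I_\alpha(X)$ is almost surely finite.

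When $I_\alpha(\chi)<\infty$, formula \eqref{mellin} and its derivative read
\[
V(\chi):=\big(L(s,\chi),L'(s,\chi)\big)=\int_0^\infty\theta(t,\chi)K(t)\frac{dt}t,\qquad K(t)=\frac{t^{-s}}{\Gamma(s)}\Big(1,\,-\log t-\frac{\Gamma'}{\Gamma}(s)\Big).
\]
Let $V_T(\chi)$ be the same integral over $(0,T]$. As before, $V_T$ is continuous on $\Omega$, so $V_T(X_Y)\to V_T(X)$ in law. Also
\[
|V(\chi)-V_T(\chi)|\leq\eta_TI_\alpha(\chi),\qquad\text{where }\eta_T=\sup_{t\geq T}t^\alpha|K(t)|.
\]
Hence, for every bounded $1$-Lipschitz function $g$ on $\mathbb{C}^2$,
\[
\limsup_{Y\to\infty}\big|\EE\,g(V(X_Y))-\EE\,g(V(X))\big|\leq2B\eta_T.
\]
Since $\alpha<\sigma$, we have $\eta_T\to0$ as $T\to\infty$. By (P1), $V(X_Y)\to V(X)$ in law.

\emph{Step 2: the random Euler product.} We have $\EE X(\fp)=0$ for $\fp\neq\fl$, and $\sum_\fp\N(\fp)^{-2\alpha}<\infty$. By (P3), the series $\sum_\fp X(\fp)\N(\fp)^{-u}$ almost surely converges at $u=\alpha$. By partial summation it then converges locally uniformly in $\Re(u)>\alpha$. So does
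\[
G(u)=-\sum_\fp\log\left(1-X(\fp)\N(\fp)^{-u}\right),
\]
because corresponding terms of the two series differ by $O(\N(\fp)^{-2\alpha})$. The functions $L(u,X)$ and $e^{G(u)}$ agree for $\Re(u)>1$, so almost surely they agree throughout $\Re(u)>\alpha$. Thus, almost surely, $L(s,X)\neq0$, and $\mathcal{R}(s,X)$ equals $2\Re\,G(s)$ in (Case 1) and $2\Re\,G'(s)$ in (Case 2). Computing term by term, we find $\mathcal{R}(s,X)=\sum_\fp\xi_\fp$ in both cases.

\emph{Step 3: conclusion.} By (P1), $\limsup\PP(L(s,X_Y)=0)\leq\PP(L(s,X)=0)=0$. The maps $(z_1,z_2)\mapsto2\log|z_1|$ and $(z_1,z_2)\mapsto2\Re(z_2/z_1)$, extended by $0$ where $z_1=0$, are almost surely continuous at $V(X)$. Now (P2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For large $Y$, let $X_Y=\chi_c$ with $c$ chosen uniformly from $\mathcal{C}(Y)$. By Lemma \ref{local} below, $X_Y\to X$ in law and $\mathcal{N}(Y)\gg Y$. Proposition \ref{mean} then shows that $\EE\,I_\alpha(X_Y)$ is bounded for each $\alpha>1/2$. By Lemma \ref{criterion}, $\mathcal{R}(s,X_Y)$ converges in law to $\sum_\fp\xi_\fp$.

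This is an almost surely convergent sum of independent variables. Its distribution function $F_s$ is therefore the infinite convolution of the $F_{s,\fp}$, and its characteristic function is $\prod_\fp\EE\,e^{iy\xi_\fp}$, which is \eqref{product}. By Proposition \ref{decay}, $y^n\varphi_s(y)$ is integrable for every $n\geq0$. Fourier inversion shows that $F_s$ has the stated density $M_s$, and differentiation under the integral shows that $M_s$ is smooth. Since $F_s$ is continuous, the distribution functions converge at every $z$.
\end{proof}

\section{PRELIMINARIES ON CUBIC CHARACTERS}

\subsection{The residue symbol}
For $\fp\neq\fl$, the symbol $\cub{\cdot}{\fp}$ is a character of $(\OO/\fp)^\times$ of exact order $3$, extended by zero. It is extended multiplicatively to denominators prime to $3$. Cubic reciprocity and its supplements \cite[Theorem 7.8]{Le} give
\[
\cub ab=\cub ba\quad\text{if }a\equiv b\equiv1\ (\mathrm{mod}\ 3),\qquad\cub{\pm\zeta_3}{c}=\cub{1-\zeta_3}{c}=1\quad\text{if }c\equiv1\ (\mathrm{mod}\ 9).
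\]
So for $c\in\mathcal{C}$ the value $\cub xc$ depends only on $\langle x\rangle$, and this value is $\chi_c(\langle x\rangle)$. Each $\fp\neq\fl$ has a generator congruent to $1$ modulo $3$, whence
\begin{equation}\label{chi}
\chi_c(\fl)=1,\qquad\chi_c(\fp)=\cub c\fp\quad(\fp\neq\fl).
\end{equation}
For \emph{every} $x\in\OO$ we define $\chi_x\in\Omega$ by \eqref{chi}, with $x$ in place of $c$.

\subsection{Equidistribution in $\mathcal{C}$}

\begin{lem}\label{local}
We have $\mathcal{N}(Y)\sim\kappa Y$ for some $\kappa>0$. If $c$ is chosen uniformly from $\mathcal{C}(Y)$, then $\chi_c\to X$ in law as $Y\to\infty$.
\end{lem}

\begin{proof}
Let $\fp\neq\fl$ have norm $q$. Among the $q^2-1$ non-zero classes modulo $\fp^2$, the symbol $\cub{\cdot}{\fp}$ vanishes on $q-1$ and takes each value $\zeta_3^j$ on $q(q-1)/3$. These proportions form the law of $X(\fp)$.

Fix a finite set $S$ of primes other than $\fl$, and values $v_\fp\in\{0,1,\zeta_3,\zeta_3^2\}$ for $\fp\in S$. Let $P$ exceed the norms of these primes. Count the $x$ of norm at most $Y$ such that
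\[
x\equiv1\ (\mathrm{mod}\ 9),\qquad x\notin\fp^2\ \text{ for }\N(\fp)\leq P,\qquad\chi_x(\fp)=v_\fp\ \text{ for }\fp\in S.
\]
These are congruence conditions to a fixed modulus. By the Chinese remainder theorem the count is
\[
\kappa_PY\prod_{\fp\in S}\PP(X(\fp)=v_\fp)+o(Y),\qquad\kappa_P=\frac{2\pi}{81\sqrt3}\prod_{\fp\neq\fl,\ \N(\fp)\leq P}\left(1-\N(\fp)^{-2}\right).
\]
Any counted $x$ outside $\mathcal{C}\cup\{1\}$ is a non-zero element of some $\fp^2$ with $\N(\fp)>P$. There are $O\big(Y\sum_{\N(\fp)>P}\N(\fp)^{-2}\big)$ of these. Letting first $Y$ and then $P$ tend to infinity, we get
\[
\lim_{Y\to\infty}\frac1Y\#\{c\in\mathcal{C}(Y):\chi_c(\fp)=v_\fp\text{ for }\fp\in S\}=\kappa\prod_{\fp\in S}\PP(X(\fp)=v_\fp),
\]
where $\kappa=\lim\kappa_P>0$. The case $S=\emptyset$ is the first claim. The second follows because a continuous function on $\Omega$ is a uniform limit of functions of finitely many coordinates.
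\end{proof}

\subsection{Poisson summation}
Let $0\neq m\in\OO$, and let $f:\OO\to\mathbb{C}$ be periodic modulo $m$. Put
\[
\widehat f(h)=\frac1{\N(m)}\sum_{r\bmod m}f(r)\exp\Big(2\pi i\,\mathrm{Tr}\frac{hr}{m\sqrt{-3}}\Big),\qquad Q_m=\frac{3\N(m)}{4\pi^2}.
\]
The lattice $m\OO\subset\mathbb{C}$ has covolume $\frac{\sqrt3}2\N(m)$, and its dual for the pairing $\mathrm{Tr}(zw)=2\Re(zw)$ is $(m\sqrt{-3})^{-1}\OO$. For this pairing, the Fourier transform of $e^{-|z|^2/t}$ is $\pi te^{-4\pi^2t|w|^2}$. Poisson summation in each class modulo $m$ therefore gives
\begin{equation}\label{poisson}
\sum_{x\in\OO}f(x)e^{-\N(x)/t}=\frac{2\pi t}{\sqrt3}\sum_{h\in\OO}\widehat f(h)e^{-\N(h)t/Q_m}\qquad(t>0).
\end{equation}

\begin{lem}\label{twice}
Let $t>0$.

{\rm(i)} For $c\in\mathcal{C}$, we have $|\theta(t,\chi_c)|=tQ_c^{-1/2}\,|\theta(Q_c/t,\chi_c)|$.

{\rm(ii)} If $f$ is periodic modulo $m$, has mean zero, and satisfies $|f|\leq1$, then for every $A>1$
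\[
\sum_{x\in\OO}f(x)e^{-\N(x)/t}\ll_At\left(\N(m)/t\right)^A.
\]
\end{lem}

\begin{proof}
(i) Take $m=c$ and $f=\cub{\cdot}{c}$. Then $\widehat f(h)=\overline{f(h)}\widehat f(1)$ for all $h$. If $h$ is prime to $c$, this follows by a change of variable. If some $\fp$ divides both $h$ and the square free number $c$, then both sides vanish, as one sees by summing over the component of $r$ modulo $\fp$. Parseval's identity now gives $|\widehat f(1)|=\N(c)^{-1/2}$. Since $f(0)=0$ and each non-zero ideal has six generators, \eqref{poisson} becomes
\[
\theta(t,\chi_c)=\frac{2\pi t}{\sqrt3}\,\widehat f(1)\,\overline{\theta(Q_c/t,\chi_c)}.
\]
Taking absolute values proves (i).

(ii) Here $\widehat f(0)=0$ and $|\widehat f|\leq1$. Apply \eqref{trivial} to the right side of \eqref{poisson}.
\end{proof}

\section{PROOF OF PROPOSITION \ref{mean}}

We first treat short theta series. Only an upper bound is needed, so we may drop the conditions defining $\mathcal{C}$.

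\begin{lem}\label{short}
For $0<\epsilon<1$ and $1\leq t\leq\sqrt Y$, we have
\[
\sum_{\N(x)\leq Y}|\theta(t,\chi_x)|^2\ll_\epsilon Yt^{1+2\epsilon}.
\]
\end{lem}

\begin{proof}
Put $Z=Yt^\epsilon$, so that $Z\geq Y$ and $t^2/Z\leq t^{-\epsilon}$. By positivity, the sum is at most $e$ times
\[
\sum_{x\in\OO}|\theta(t,\chi_x)|^2e^{-\N(x)/Z}=\sum_{\fa,\fb}e^{-(\N(\fa)+\N(\fb))/t}\sum_{x\in\OO}f_{\fa,\fb}(x)e^{-\N(x)/Z},
\]
where
\[
f_{\fa,\fb}(x)=\chi_x(\fa)\overline{\chi_x(\fb)}=\prod_{\fp\mid\fa\fb,\ \fp\neq\fl}\cub x\fp^{\nu_\fp(\fa)+2\nu_\fp(\fb)}.
\]
This function is periodic modulo $\fa\fb$. Write $\fa\sim\fb$ if $\nu_\fp(\fa)\equiv\nu_\fp(\fb)\pmod3$ for all $\fp\neq\fl$.

If $\fa\not\sim\fb$, then one factor of $f_{\fa,\fb}$ is a non-trivial character, so $f_{\fa,\fb}$ has mean zero by the Chinese remainder theorem. We use Lemma \ref{twice}(ii) with $A=4/\epsilon$, and then $e^{-v}\ll v^{-A-2}$. These pairs contribute
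\[
\ll Z^{1-A}\Big(\sum_\fa\N(\fa)^Ae^{-\N(\fa)/t}\Big)^2\ll Z^{1-A}t^{2A+4}=Zt^4(t^2/Z)^A\leq Z.
\]

If $\fa\sim\fb$, we bound the sum over $x$ trivially by $O(Z)$. We use $e^{-v}\ll v^{-\beta}$ with $\beta=(1+\epsilon)/2$. These pairs contribute
\[
\ll Zt^{2\beta}\sum_{\fa\sim\fb}\N(\fa\fb)^{-\beta}=\frac{Zt^{1+\epsilon}}{(1-3^{-\beta})^2}\prod_{\fp\neq\fl}\ \sum_{\substack{i,j\geq0\\ i\equiv j\ (\mathrm{mod}\ 3)}}\N(\fp)^{-(i+j)\beta}.
\]
No term has $i+j=1$. Hence each factor is $1+O(\N(\fp)^{-1-\epsilon})$ and the product converges. The total is $\ll Zt^{1+\epsilon}=Yt^{1+2\epsilon}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mean}]
Let $c\in\mathcal{C}(Y)$. The substitution $t\mapsto Q_c/t$ and Lemma \ref{twice}(i) give
\[
\int_{\sqrt{Q_c}}^\infty|\theta(t,\chi_c)|\,t^{-\alpha}\frac{dt}t=\int_0^{\sqrt{Q_c}}\Big(\frac{t^2}{Q_c}\Big)^{\alpha-1/2}|\theta(t,\chi_c)|\,t^{-\alpha}\frac{dt}t.
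\]
Since $\alpha>1/2$ and $Q_c\leq Y$, it follows that
\[
I_\alpha(\chi_c)\leq2\int_0^{\sqrt Y}|\theta(t,\chi_c)|\,t^{-\alpha}\frac{dt}t.
\]
The range $t\leq1$ contributes $O_\alpha(1)$, by \eqref{trivial} with $A=\alpha+1$. Fix $0<\epsilon<\min(1,\alpha-1/2)$. For $1\leq t\leq\sqrt Y$, the Cauchy--Schwarz inequality and Lemma \ref{short} give $\sum_{c\in\mathcal{C}(Y)}|\theta(t,\chi_c)|\ll Yt^{1/2+\epsilon}$. Therefore
\[
\sum_{c\in\mathcal{C}(Y)}I_\alpha(\chi_c)\ll Y+Y\int_1^\infty t^{1/2+\epsilon-\alpha}\frac{dt}t\ll_\alpha Y.\qedhere
\]
\end{proof}

\section{PROOF OF PROPOSITION \ref{decay}}

\begin{proof}
Let $w(v)=v^{-\sigma}$ in (Case 1) and $w(v)=v^{-\sigma}\log v$ in (Case 2). For $\fp\neq\fl$ of norm $q$, the definition of $a_{\fp,j}$ gives
\[
\xi_\fp=2\Re\big(b_\fp X(\fp)\big)+O\big(w(q)q^{-\sigma}\big),
\]
where $b_\fp=q^{-s}$ or $b_\fp=-q^{-s}\log q$ respectively, so that $|b_\fp|=w(q)$. Since $\EE X(\fp)=\EE\big(X(\fp)^2\big)=0$, the main term has variance $2w(q)^2q/(q+1)$. Hence, for all large $q$,
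\[
|\xi_\fp|\leq3w(q)\qquad\text{and}\qquad\mathrm{Var}(\xi_\fp)\geq w(q)^2.
\]

The function $w$ decreases to $0$ on $[e^2,\infty)$. For large $|y|$, define $R\geq e^2$ by $|y|w(R)=1/2$. Then $R\geq|y|^{1/\sigma}$, and
\[
2^{-\sigma-1}\leq|y|w(q)\leq1/2\qquad\text{for }R<q\leq2R.
\]
For $\fp$ with norm in this range, let $\xi_\fp'$ be an independent copy of $\xi_\fp$. Then $|y(\xi_\fp-\xi_\fp')|\leq3$. As $\cos v\leq1-v^2/5$ for $|v|\leq\pi$, we obtain
\[
\big|\EE\,e^{iy\xi_\fp}\big|^2=\EE\cos\big(y(\xi_\fp-\xi_\fp')\big)\leq1-\tfrac25y^2\,\mathrm{Var}(\xi_\fp)\leq1-\tfrac1{10}4^{-\sigma}.
\]
The prime ideal theorem, $\#\{\fp:\N(\fp)\leq v\}\sim v/\log v$ \cite[Section 8.4]{MV}, shows that the number of such $\fp$ is $\gg R/\log R\gg|y|^{1/\sigma}/\log|y|$. All other factors of $\varphi_s(y)=\prod_\fp\EE\,e^{iy\xi_\fp}$ have modulus at most $1$, and the proposition follows.
\end{proof}

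\end{document}
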